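# DOUGLAS INTEGRALS AND NAÏM KERNELS WITHOUT SYMMETRY

Claude

*Autonomous unpublished manuscript*

For an arbitrary Hunt process with an excessive measure and an arbitrary closed set, we compute the difference between the Douglas integral formed with the Feller measure and the energy of the harmonic extension. The Douglas formula holds for all closed sets if and only if Hunt's hypothesis holds. We also identify the Feller measure with the Naïm kernel whenever the absorbed process has a Green function, which answers a question of Kajino and Murugan. In the absence of holding points, Feller kernels exist for all closed sets if and only if the resolvent is absolutely continuous.

**1. Introduction.** Douglas [9] showed that the harmonic extension $Hf$ to the unit disk $D$ of a function $f$ on the circle satisfies

$$(1.1)\qquad \int_D|\nabla Hf|^2\,dx=\iint (f(\xi)-f(\eta))^2\,U(d\xi,d\eta),$$

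where $U(d\xi,d\eta)=(2\pi)^{-1}|\xi-\eta|^{-2}d\xi\,d\eta$. Doob [8] proved (1.1) on the Martin boundary of a Green space, with

$$(1.2)\qquad U=\Theta\cdot\omega\otimes\omega,\qquad \Theta(\xi,\eta)=\lim_{x\to\xi}\lim_{y\to\eta}\frac{g(x,y)}{g(x,o)\,g(o,y)}.$$

Here $g$ is the Green function, $\omega$ is the harmonic measure from $o$, the limits are fine limits, and $\Theta$ is the kernel of Naïm [24]. Fukushima [12] showed in the same setting that $\Theta$ is also the Feller kernel.

Fukushima, He and Ying [13] defined the Feller measure $U$ and the supplementary Feller measure $V$ for a conservative symmetric diffusion and any closed set $F$. Under finiteness assumptions they proved that $\frac12U$ and $V$ are the jumping and killing measures of the process time changed onto $F$ (their Theorem 5.1), and deduced (1.1) (their Theorem 6.2). Chen, Fukushima and Ying [5] extended both results to all irreducible symmetric Markov processes. The description of the jumps was then freed from symmetry in [6, 15] and by Fitzsimmons and Getoor [11].

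Two questions remain. The first is the range of validity of (1.1). Outside the symmetric case we know of it only for elliptic diffusions (Kunita [18]) and for coercive sectorial Dirichlet forms (Le Jan [19]). The second is whether the Feller measure has the form (1.2). Formula (1.2) was obtained for symmetric chains by Silverstein [26]. Kajino and Murugan [17] obtained it for symmetric diffusions with sub-Gaussian heat kernel bounds, reflected in uniform domains with a capacity density condition; see [4] for related estimates. They remark in [17], Section 1.1, that it is unclear how far Fukushima's identification of the two kernels extends.

We answer both questions for an arbitrary Hunt process with an excessive measure $m$. Neither symmetry nor a sector condition is assumed. The answers involve two classical hypotheses of potential theory:

**(H)** every semipolar set is $m$-polar;

**(L)** the resolvent $R_1(x,\cdot)$ is absolutely continuous with respect to $m$ for $m$-a.e. $x$.

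For a diffusion whose time reversal reaches $F$ almost surely, the general form of (1.1) is

$$(1.3)\qquad \iint(f(\xi)-f(\eta))^2\,U(d\xi,d\eta)+\int f^2dV=e(f)+\int_F(Hf-f)^2d\lambda .$$

Here $e(f)$ is the energy of $Hf$ off $F$, and $\lambda$ is the intensity of visits to irregular points of $F$. The last term vanishes for all $F$ and $f$ exactly when (H) holds. Formula (1.2) holds whenever the absorbed process has a Green function, provided that the limits are taken along two independent paths, one running backward and one forward, and are averaged over paths with given endpoints. The same formula gives $V$.

Section 2 collects the excursion theory that we need. In Section 3 we prove (1.3), with jumps allowed and in a local form (Theorem 3.1). In Section 4 we prove the equivalence with (H) (Theorem 4.1). Section 5 contains the identification with the Naïm kernel (Theorem 5.1). It combines time reversal, as used by Hunt [16] and Nagasawa [23], with a two-parameter argument of the kind found in Cairoli [3] and Millet and Sucheston [22]. In Section 6 we show that (L) is necessary and sufficient for the existence of Feller kernels (Theorem 6.1). In Section 7 we return to time-changed processes and treat two nonsymmetric examples.

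**2. Feller measures and the excursion measure.** Let $X=(X_t,P^x)$ be a Hunt process on a Lusin metric space $E$, with Borel transition function $p_t$, filtration $(\mathcal F_t)$, lifetime $\zeta$ and cemetery $\Delta$. We put $X_\infty=\Delta$, and functions on subsets of $E$ vanish at $\Delta$. Let $m$ be a $\sigma$-finite measure with $mp_t\le m$. A set is *$m$-polar* if $P^m$-a.e. path never hits it.

Let $(Z_t)_{t\in\mathbb R}$, under the $\sigma$-finite measure $Q$, be the Kuznetsov process ([14], Section 6). It lives in $E$ on a random open interval, it is stationary and Markov with transition function $p_t$, and $Z_t$ has distribution $m$ on $E$. Put $\hat X_t=Z_{-t}$. By [10] there is a Borel family of laws $\hat P^x$ under which $\hat X$ is Markov and such that, given $Z_0=x$, the past and the future have joint law $\hat P^x\otimes P^x$. We use the Markov property of $\hat X$ only at fixed times.

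Fix a closed set $F$, and put $G=E\setminus F$, $F_\Delta=F\cup\{\Delta\}$ and

$$T=\inf\{t>0:X_t\in F\},\qquad S=T\wedge\zeta,\qquad \eta=X_T,\qquad Hf(x)=E^xf(\eta)\quad(x\in E).$$

Let $F^r=\{x:P^x(T=0)=1\}$ be the set of regular points. Both $H$ and $F^r$ are Borel, $Hf=f$ on $F^r$, and $F\setminus F^r$ is semipolar [2]. We write $p_t^0$ and $R^0$ for the transition function and the potential kernel of $X$ killed at time $S$.

Define $\hat T,\hat S,\hat R^0$ in the same way from $\hat X$. As $\hat X$ is left continuous, we define its point of arrival on $\{\hat T<\infty\}$ by $\xi=\hat X_{\hat T}$ if this point is in $F$, and by $\xi=\hat X_{\hat T+}$ otherwise. Put $\xi=\Delta$ if $\hat T=\infty$, and $\hat H\varphi(x)=\hat E^x\varphi(\xi)$. For Borel $\Psi\ge0$ on $F\times F_\Delta$ let

$$(2.1)\qquad \mathbf U(\Psi)=\lim_{t\downarrow0}\frac1t\int_G(\hat E^x\otimes E^x)[\Psi(\xi,\eta);\hat T\le t]\,m(dx).$$

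The *Feller measure* $U$ is the restriction of $\mathbf U$ to $F\times F$, and the *supplementary Feller measure* is $V=\mathbf U(\,\cdot\times\{\Delta\})$. For a symmetric diffusion these are the measures of [13], (2.6).

Let $I$ be the set of times $s$ at which $Z$ is alive, which lie in the closure of $\{t:Z_t\in F\}$, and which are followed by an interval $(s,s+\varepsilon)$ without visits to $F$. The point of departure at $s\in I$ is $\xi_s=Z_s$ if $Z_s\in F$, and $\xi_s=Z_{s-}$ otherwise. The *excursion measure* $\mathbf n$, a measure on pairs $(\xi,X)$, is given by $\mathbf n[\Phi]=Q\sum_{s\in I\cap(0,1]}\Phi(\xi_s,Z_{s+\cdot})$. Stationarity and Fubini's theorem give, for $\Phi\ge 0$,

$$(2.2)\qquad Q\sum_{s\in I}\Phi(s,\xi_s,Z_{s+\cdot})=\int_{\mathbb R}\mathbf n[\Phi(s,\xi,X)]\,ds .$$

We use the same notation $I\subset(0,\zeta)$ and $\xi_s$ for $X$. Then

$$(2.3)\qquad \frac1tE^m\sum_{s\in I,\,s\le t}\Phi(\xi_s,X_{s+\cdot})\le\mathbf n[\Phi],\quad\text{with increasing convergence along }t=2^{-k}.$$

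The inequality follows by restricting $Q$ to $\{Z_0\in E\}$. For the convergence, cut $(0,1]$ into dyadic intervals and count $s$ only when $Z$ is alive at the left end of the interval containing $s$.

The next two lemmas are standard excursion theory. The first corresponds to [13], Theorem 3.1; see also [6, 11].

LEMMA 2.1. *For $\Phi\ge0$,*

$$(2.4)\qquad \mathbf n\int_0^S\Phi(t,\xi,X_{t+\cdot})\,dt=\int_G(\hat E^x\otimes E^x)[\Phi(\hat T,\xi,X);\hat T<\infty]\,m(dx).$$

*The measure $\mathbf n$ is $\sigma$-finite, the limit in* (2.1) *is increasing, and $\mathbf U$ is the distribution of $(\xi,\eta)$ under $\mathbf n$.*

PROOF. By stationarity, $Z$ has $Q$-a.e. no jump at time $0$. Hence $\{Z_0\in G,\hat T<\infty\}$ is the event that $0$ lies inside an excursion. That excursion starts at $s=-\hat T$, and $\xi_s=\xi$. So (2.4) is (2.2) applied to $1_{\{0<-s<S\}}\Phi(-s,\xi,X_{-s+\cdot})$. In particular, for strictly positive $k\in L^1(m)$,

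$$(2.5)\qquad \mathbf n\int_0^Sk(X_t)\,dt\le m(k)<\infty,$$

which gives $\sigma$-finiteness. By (2.4), the expression in (2.1) equals $\mathbf n[(1\wedge (S/t))\Psi(\xi,\eta)]$. □

We recall Maisonneuve's exit system [20]. There are an optional homogeneous random measure $B$ and a kernel $P_*^y$, with $P^y_*(T=0)=0$ and $P_*^y[1-e^{-T}]\le1$, such that

$$(2.6)\qquad E^x\sum_{s\in I}K_s\,\Phi\circ\theta_s=E^x\int K_s\,P_*^{X_s}[\Phi]\,B(ds)$$

for all $x$, all optional $K\ge0$ and all $\Phi\ge0$. Under $P_*^y$ the process $(X_t)_{t>0}$ is Markov with transition function $p_t$.

Let $J$ be the intensity of the jumps of $Z$, and $\lambda$ that of its visits to irregular points:

$$J(\cdot)=Q\,\#\{t\in(0,1]:Z_{t-}\ne Z_t,\ (Z_{t-},Z_t)\in\cdot\,\},$$

$$\lambda(C)=Q\,\#\{t\in(0,1]:Z_t\in C\setminus F^r\},\qquad C\subset F.$$

Thus $\lambda=0$ if and only if $F\setminus F^r$ is $m$-polar.

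LEMMA 2.2. (i) *Under $\mathbf n$, given $\xi$ and the path up to a time $t>0$, the future has law $P^{X_t}$.*

(ii) *On $\{X_0\notin F^r\}$ this also holds for $t=0$, and there $(\xi,X_0)$ has distribution*

$$\nu(d\xi,dy)=1_{F\times G}\,J(d\xi,dy)+\lambda(d\xi)\delta_\xi(dy).$$

*The measure $\lambda$ is $\sigma$-finite.*

(iii) *If $\Lambda\in\bigcap_{t>0}\sigma(X_s:s\le t)$ and $\Lambda\subset\{X_0\in F^r\}$, then $\mathbf n(\Lambda)$ is $0$ or $\infty$.*

PROOF. Part (i) follows from (2.3) and (2.6).

(ii) A time $s\in I$ with $X_s\notin F^r$ is either a visit to $F\setminus F^r$ or a jump from $F$ to $G$. Times of these two kinds form optional sets with countable sections, so they are exhausted by sequences of stopping times. Those of the first kind belong to $I$ by the strong Markov property. Those of the second kind belong to $I$ because, by quasi-left-continuity, a path cannot have a left limit in $F$ before it hits $F$. The strong Markov property and (2.3) now give the first assertion. By (2.5), the function $y\mapsto E^y\int_0^Sk(X_t)dt$, which is strictly positive on $F\setminus F^r$, is $\lambda$-integrable.

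(iii) Suppose $\mathbf n(\Lambda)<\infty$. By (2.3), the progressive set $\{s\in I:X_{s+\cdot}\in\Lambda\}$ has $P^m$-a.e. finitely many points in each bounded interval. Its first point $\tau$ is a stopping time. On $\{\tau<\infty\}$ we have both $X_\tau\in F^r$ and $T\circ\theta_\tau>0$, so the strong Markov property forces $\tau=\infty$ a.e. By (2.3), $\mathbf n(\Lambda)=0$. □

**3. Douglas integral and energy of the harmonic extension.** Let $f$ and $\varphi\ge0$ be real Borel functions on $F$. The *Douglas integral* with weight $\varphi$ is

$$D_\varphi(f)=\iint\varphi(\xi)(f(\xi)-f(\eta))^2\,U(d\xi,d\eta)+\int\varphi f^2\,dV=\mathbf n[\varphi(\xi)(f(\eta)-f(\xi))^2].$$

Throughout this section we assume that

$$(3.1)\qquad f\text{ is bounded and continuous,}\qquad\text{or}\qquad D_\varphi(f)<\infty .$$

By Lemma 2.2(i), for each $t>0$ we then have $H(f^2)(X_t)<\infty$ $\mathbf n$-a.e. on $\{\varphi(\xi)>0,\ t<S\}$. By (2.4), $H(f^2)<\infty$ $m$-a.e. on $G\cap\{\hat H\varphi>0\}$. We set $Hf=0$ where $H(f^2)=\infty$. Put

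$$M_t=Hf(X_t)1_{\{t<T\}}+f(\eta)1_{\{t\ge T\}},\qquad v_t(x)=E^x[(M_t-M_0)^2],\qquad 0\le t\le\infty .$$

If $H(f^2)(x)<\infty$, then $M_t=E^x[f(\eta)\mid\mathcal F_t]$. The *energy* of $Hf$ on $G$, with weight $\hat H\varphi$, is

$$(3.2)\qquad e_\varphi(f)=\lim_{t\downarrow0}\frac1t\int_G\hat H\varphi\cdot v_t\,dm .$$

LEMMA 3.1. *The limit* (3.2) *exists in $[0,\infty]$, and*

$$(3.3)\qquad \mathbf n[\varphi(\xi)(f(\eta)-M_s)^2]\ \uparrow\ e_\varphi(f)\qquad\text{as }s\downarrow0 .$$

PROOF. Let $\mathbf n'$ be $\varphi(\xi)\mathbf n$, or its restriction to an event determined by $X_0$. If $\chi$ is a real function of $\xi$ and of the path up to time $t>0$, Lemma 2.2(i) gives

$$(3.4)\qquad \mathbf n'[(f(\eta)-\chi)^2]=\mathbf n'[(f(\eta)-M_t)^2]+\mathbf n'[(M_t-\chi)^2].$$

The choice $\chi=M_s$, $s<t$, proves the monotonicity in (3.3). Orthogonality of martingale increments gives $v_\infty=\sum_{j\ge0}p^0_{jt}v_t$ on $G\cap\{H(f^2)<\infty\}$. Hence, by (2.4) and Lemma 2.2(i),

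$$\int_G\hat H\varphi\cdot v_t\,dm=\int_0^\infty\mathbf n[\varphi(\xi)v_t(X_s);s<S]\,ds=\int_0^t\mathbf n[\varphi(\xi)v_\infty(X_s);s<S]\,ds .$$

The last integrand is the left-hand side of (3.3). □

If $v_\infty=H(f^2)-(Hf)^2$ is the potential $R^0\gamma$ of a function $\gamma\ge0$, then (3.3) and (2.4) give

$$(3.5)\qquad e_\varphi(f)=\int_G\hat H\varphi\cdot\gamma\,dm .$$

For Brownian motion $\gamma=|\nabla Hf|^2$. In the setting of [13], Theorem 6.2, one has $\hat H1=1$, and $e_1(f)$ is the mass $\mu_{\langle Hf\rangle}(G)$ of the energy measure. In general the weight $\hat H1$ discards the paths that have not yet met $F$, which do not enter into $U$ or $V$.

THEOREM 3.1. *Under* (3.1), *the following identity holds in $[0,\infty]$:*

$$(3.6)\qquad D_\varphi(f)=e_\varphi(f)+\int_{F\times G}\varphi(\xi)(Hf(y)-f(\xi))^2J(d\xi,dy)+\int_F\varphi\,(Hf-f)^2\,d\lambda .$$

PROOF. Write $\varphi(\xi)\mathbf n=\mathbf n^r+\mathbf n^i$, according as $X_0\in F^r$ or not.

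Let $y\notin F^r$ and $H(f^2)(y)<\infty$. By the zero–one law, $M_s\to Hf(y)$ in $L^2(P^y)$ as $s\downarrow0$. So for every constant $c$,

$$E^y[(f(\eta)-c)^2]=\lim_{s\downarrow0}E^y[(f(\eta)-M_s)^2]+(Hf(y)-c)^2,$$

and the limit is increasing. Take $c=f(\xi)$ and integrate against $\varphi(\xi)\nu(d\xi,dy)$. By (3.1), this measure is carried by $\{H(f^2)(y)<\infty\}$. Lemma 2.2(ii) then shows that $\mathbf n^i[(f(\eta)-f(\xi))^2]$ is the sum of $\lim_s\mathbf n^i[(f(\eta)-M_s)^2]$ and the last two terms of (3.6).

Under $\mathbf n^r$ we have $\xi=X_0$. By Lemma 3.1, it remains to prove

$$(3.7)\qquad \mathbf n^r[(f(\eta)-f(X_0))^2]=\lim_{s\downarrow0}\mathbf n^r[(f(\eta)-M_s)^2].$$

The inequality $\ge$ is (3.4) with $\chi=f(X_0)$.

Suppose first that $f$ is bounded and continuous. Then $Hf(X_t)$ is the optional projection of the bounded right continuous process $f(X_{t+T\circ\theta_t})$, so it is a.s. right continuous ([7], VI.47). By (2.3), $M_s\to Hf(X_0)=f(X_0)$ $\mathbf n^r$-a.e. Fatou's lemma gives (3.7).

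Suppose next that $D_\varphi(f)<\infty$. The limit in (3.7) is then finite. By (3.4), used with $\chi=f(X_0)$ and with $\chi=M_s$, the variables $M_s-f(X_0)$ belong to $L^2(\mathbf n^r)$ and are Cauchy as $s\downarrow0$. They converge a.e. along some sequence $s_k\downarrow0$. Since $T>0$, their limit is

$$N=\limsup_k\,(Hf(X_{s_k})-f(X_0)).$$

For $\varepsilon>0$, the event $\{X_0\in F^r,\ \varphi(X_0)N^2>\varepsilon\}$ has finite $\mathbf n$-measure and belongs to the germ field. By Lemma 2.2(iii) it is null. Thus $M_s-f(X_0)\to0$ in $L^2(\mathbf n^r)$, and (3.4) gives (3.7). □

Since $\varphi$ is arbitrary, (3.6) is an identity between measures on $F$. On the disk, a harmonically weighted formula of this kind is found in Richter and Sundberg [25].

For a diffusion, the correction term can be read off from the Feller measures.

COROLLARY 3.1. *Suppose that the paths of $X$ are continuous on $[0,\zeta)$. The first marginal of $\mathbf U$ takes only the values $0$ and $\infty$ on subsets of $F^r$, and equals the $\sigma$-finite measure $\lambda$ on $F\setminus F^r$. For bounded continuous $f$,*

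$$(3.8)\qquad e_1(f)=\int(f(\eta)-Hf(\xi))^2\,\mathbf U(d\xi,d\eta)=\min_k\int(f(\eta)-k(\xi))^2\,\mathbf U(d\xi,d\eta),$$

*where $k$ ranges over the Borel functions on $F$.*

PROOF. Here $\xi=X_0$ under $\mathbf n$, so the first assertion is Lemma 2.2(ii) and (iii). The first equality in (3.8) was obtained in the preceding proof, separately for $\mathbf n^i$ and $\mathbf n^r$. Minimality follows from (3.3) and (3.4) with $\chi=k(\xi)$. □

EXAMPLE 3.1. Condition (3.1) cannot be dropped. Take the spectrally negative stable process of index in $(1,2)$, Lebesgue measure $m$, $F=(-\infty,0]$ and $f=1_{\{0\}}$. Every excursion starts continuously at the regular point $0$ and ends by a jump into $(-\infty,0)$. Hence $D_1(f)=\infty$, while the right-hand side of (3.6) is zero.

**4. Douglas formula and Hunt's hypothesis.** By the *Douglas formula* we mean (3.6) without its last term. For diffusions it reads $D_\varphi(f)=e_\varphi(f)$. For processes with jumps it includes the energy of the jumps from $F$ into $G$, as in the symmetric case [5].

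THEOREM 4.1. *The following are equivalent.*

(a) *Hypothesis* (H) *holds.*

(b) *The Douglas formula holds for every closed set $F$ and all $f,\varphi$ satisfying* (3.1).

(c) *It holds with $\varphi=1$ for every closed set $F$ and every bounded continuous $f$ with $D_1(f)<\infty$.*

PROOF. Under (H), the semipolar set $F\setminus F^r$ is $m$-polar, so $\lambda=0$. Thus (a) implies (b), and (b) clearly implies (c).

Suppose that (H) fails. Then some nearly Borel set without regular points is not $m$-polar. By Hunt's approximation theorem [2], it contains a compact set $K$ which is not $m$-polar. Let $\lambda_K$ be the intensity of visits to $K$. It is nonzero, and it is $\sigma$-finite by Lemma 2.2(ii) applied to $K$. Passing to a compact subset, we may assume $0<\lambda_K(K)<\infty$.

Let $C=\{x:\operatorname{dist}(x,K)\ge\varepsilon\}$. A path started at $y\in K$ lies in $E\setminus K$ for all small $t>0$, so the probability that it hits $C$ before returning to $K$ tends to $1$ as $\varepsilon\downarrow0$. Fix $\varepsilon$ such that this probability is positive for a set of $y$ of positive $\lambda_K$-measure.

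Put $F=K\cup C$ and $f=1_K$, which is continuous on $F$. Every point of $K$ is irregular for $F$, so $\lambda=\lambda_K$ on $K$. By the choice of $\varepsilon$, $\int_K(Hf-f)^2d\lambda>0$.

It remains to show that $D_1(f)<\infty$, for then (3.6) contradicts (c). We have

$$D_1(f)\le\mathbf n(\xi\in K)+\mathbf n(\eta\in K).$$

The visits of $Z$ to $K$ have no finite accumulation point, and $C$ is at positive distance from $K$. So $s\in I$ and $\xi_s\in K$ imply $Z_s\in K$, whence $\mathbf n(\xi\in K)\le\lambda_K(K)$. By (2.2) applied to $1_{\{0<s+T\le1,\ \eta\in K\}}$, the quantity $\mathbf n(\eta\in K)$ is the $Q$-integral of the number of excursions ending in $K$ during $(0,1]$. This is also at most $\lambda_K(K)$. □

Symmetric and sectorial Dirichlet forms satisfy (H) [27]. By Theorem 4.1, this is the only feature of such forms that the Douglas formula requires.

**5. Identification of $U$ and $V$ with the Naïm kernel.** In this section we assume that there is a Borel function $g$ with

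$$(5.1)\qquad R^0(x,dy)=g(x,y)\,m(dy)\qquad\text{for }m\text{-a.e. }x\in G .$$

This is implied by (L). By stationarity of $Q$ the two killed processes are in duality, so also $\hat R^0(y,dx)=g(x,y)m(dx)$ for $m$-a.e. $y\in G$.

Fix probability measures $\rho,\hat\rho$ on $G$ such that $\hat P^{\hat\rho}(\hat S>0)=1$ and such that $\rho R^0$ and $\hat\rho\hat R^0$ have finite, strictly positive densities on $G$. Denote these densities by $g(\rho,\cdot)$ and $g(\cdot,\hat\rho)$. The classical choice is $\rho=\hat\rho=\delta_o$.

Such measures exist whenever the killed process is transient, that is, $R^0k<\infty$ a.e. for some $k>0$. Indeed, we may assume $\int_Gk\,dm=1$, and take $\hat\rho=km$ and any $\rho$ equivalent to $m|_G$ with $\rho(R^0k)<\infty$.

Under $\mathbb P=\hat P^{\hat\rho}\otimes P^\rho$ the two paths are independent. Let $\hat\omega$ and $\omega$ be the laws of $\xi$ and $\eta$ on $F_\Delta$, and put

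$$\Theta(x,y)=\frac{g(x,y)}{g(x,\hat\rho)\,g(\rho,y)},\qquad \Theta_*=\mathop{\rm ess\,liminf}_{s\uparrow\hat S,\ t\uparrow S}\Theta(\hat X_s,X_t),\qquad \bar\Theta(\xi,\eta)=\mathbb E[\Theta_*\mid\xi,\eta].$$

Essential limits ignore Lebesgue null sets of times, so $\Theta_*$ does not depend on the versions of the densities.

We prepare two lemmas. Let $(\mathcal H_r)$ be a filtration and $K\ge0$ a jointly measurable adapted process. We say that $K$ has *property* (D) if, for all $r_0\ge0$, $\Lambda\in\mathcal H_{r_0}$ and $c>0$,

$$E[K(r+c);\Lambda]\le E[K(r);\Lambda]\qquad\text{for a.e. }r>r_0 .$$

When the means are bounded, this says that $r\mapsto E[K(r);\Lambda]$ agrees a.e. on $(r_0,\infty)$ with a nonincreasing function. The property passes to the usual augmentation of the filtration.

LEMMA 5.1. *If $K$ has property* (D) *and $EK(r)$ is essentially bounded, then $K$ agrees $dr\otimes P$-a.e. with a right continuous supermartingale on $[0,\infty)$. In particular, $\operatorname{ess\,lim}_{r\downarrow0}K(r)$ exists a.s., and $K\wedge N$ has property* (D) *for every constant $N>0$.*

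PROOF. We may assume the usual conditions. Put

$$K_\beta(r)=E\Big[\int_0^\infty\beta e^{-\beta c}K(r+c)\,dc\ \Big|\ \mathcal H_r\Big].$$

By (D), $K_\beta$ is a supermartingale and increases with $\beta$. Its mean is continuous, so it has a right continuous version. The increasing limit along integers $\beta$ is again a right continuous supermartingale ([7], VI.18). On the other hand $K_\beta\to K$ in $L^1(dr\otimes P)$ on bounded time intervals, because $K$ is adapted. □

The lifetimes may be infinite, so we reverse the paths with a modified clock. Choose a Borel function $b:G\to(0,1]$ with $\int_Gb\,(g(\rho,\cdot)+g(\cdot,\hat\rho))\,dm<\infty$, and put $A=\int_0^Sb(X_t)\,dt$. Then $0<A<\infty$ a.s. under $P^\rho$. Since $g(\rho,\cdot)>0$, the same holds under $P^y$ for $m$-a.e. $y\in G$.

If $0<r<A<\infty$, let $X^\dagger_r$ be the position of $X$ at the unique time $t<S$ for which $A\circ\theta_t=r$. Otherwise put $X_r^\dagger=\Delta$. The correspondence between $t$ and $r$ preserves null sets, and $t\uparrow S$ means $r\downarrow0$. Let $(\mathcal H_r)$ be the usual augmentation of $\sigma(\eta,X_c^\dagger:c\le r)$ under $P^\rho$. Define $\hat A$, $\hat X^\dagger$ and $\hat{\mathcal H}_s$ likewise, with $\xi$ in place of $\eta$.

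LEMMA 5.2. *For $m$-a.e. $x\in G$, the process $\Theta(x,X_r^\dagger)$ satisfies the hypotheses of Lemma* 5.1 *under $P^\rho$. The same holds for $\Theta(\hat X_s^\dagger,y)$ under $\hat P^{\hat\rho}$, for $m$-a.e. $y\in G$.*

PROOF. Let $\Phi\ge0$ be a function of $\eta$ and $(X_c^\dagger)_{c\le r_0}$, and let $\psi\ge0$ vanish outside $(r_0,\infty)$. We have $\Phi\circ\theta_t=\Phi$ when $t<S$ and $r_0<A\circ\theta_t<\infty$. Hence, for $k\ge 0$ and any initial law $\pi$,

$$(5.2)\qquad \int_0^\infty\psi(r)E^\pi[\Phi\,k(X_r^\dagger)]\,dr=E^\pi\!\int_0^S(bk)(X_t)\,(\psi(A)\Phi)\circ\theta_t\,dt=\int_G(bk)(y)\,E^y[\psi(A)\Phi]\,\pi R^0(dy).$$

The last expression has the same value for $\pi=\rho$, $k=g(x,\cdot)/g(\rho,\cdot)$ as for $\pi=\delta_x$, $k=1_G$. Therefore

$$g(x,\hat\rho)\,E^\rho[\Phi\,\Theta(x,X_r^\dagger)]=E^x[\Phi;\,r<A<\infty]\qquad\text{for a.e. }r>r_0 .$$

The right-hand side is nonincreasing in $r$, and is at most $1$ when $\Phi=1$. The dual assertion is proved in the same way. □

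THEOREM 5.1. (i) *Almost surely, the two iterated essential limits of $\Theta(\hat X_s,X_t)$ as $s\uparrow\hat S$ and $t\uparrow S$ exist in $[0,\infty]$, and both equal $\Theta_*$.*

(ii) *On $F\times F$ and on $F$, respectively,*

$$(5.3)\qquad U(d\xi,d\eta)=\bar\Theta(\xi,\eta)\,\hat\omega(d\xi)\,\omega(d\eta),\qquad V(d\xi)=\omega(\{\Delta\})\,\bar\Theta(\xi,\Delta)\,\hat\omega(d\xi).$$

PROOF. Fix $N<\infty$. Put $K(s,r)=\Theta(\hat X_s^\dagger,X_r^\dagger)\wedge N$, $\mathcal G_{s,r}=\hat{\mathcal H}_s\otimes\mathcal H_r$ and

$$W_{\alpha\beta}(s,r)=\int_0^\infty\!\!\int_0^\infty\alpha\beta e^{-\alpha a-\beta c}K(s+a,r+c)\,da\,dc,\qquad W_{\alpha\beta}=W_{\alpha\beta}(0,0).$$

By the two lemmas and Fubini's theorem, $K(s,\cdot)$ has property (D) for the filtration $\hat{\mathcal H}_\infty\otimes\mathcal H_r$, for a.e. $s$. The corresponding statement holds in the other variable. Hence, for every $(s,r)$, the variable $\mathbb E[W_{\alpha\beta}(s,r)\mid\mathcal G_{s,r}]$ increases with $\alpha$ and with $\beta$. By Lebesgue's differentiation theorem it tends to $K(s,r)$ as $\alpha=\beta\to\infty$, for a.e. $(s,r)$. Moreover $W_{\alpha\beta}(s,r)\ge W_{\alpha\beta}-N(\alpha s+\beta r)$. Thus, for a.e. $(s,r)$,

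$$(5.4)\qquad K(s,r)\ge\mathbb E[W_{\alpha\beta}\mid\mathcal G_{s,r}]-N(\alpha s+\beta r)\qquad\text{a.s.}$$

For any $W\in L^2(\mathbb P)$, the process $\mathbb E[W\mid\mathcal G_{s,r}]$ has a version which is jointly right continuous in $(s,r)$. This is clear when $W$ is a finite sum of products of bounded functions of the two paths. For such $W$, two applications of Doob's inequality give Cairoli's bound

$$\big\|\sup_{s,r}|\mathbb E[W\mid\mathcal G_{s,r}]|\big\|_2\le4\|W\|_2,$$

and the general case follows by approximation. Using this version in (5.4) and letting $(s,r)\to(0,0)$, we obtain

$$(5.5)\qquad \Theta_*\wedge N\ge\mathbb E[W_{\alpha\beta}\mid\mathcal G_{0,0}].$$

(i) By Lemma 5.1, $K(s,0+)=\operatorname{ess\,lim}_{r\downarrow0}K(s,r)$ exists a.s. for a.e. $s$. It is the bounded limit of $\int_0^\infty\beta e^{-\beta r}K(s,r)\,dr$, so it has property (D) in $s$ for the filtration $\hat{\mathcal H}_s\otimes\mathcal H_\infty$. By Lemma 5.1 again, $K'=\operatorname{ess\,lim}_{s\downarrow0}K(s,0+)$ exists, and $K'=\lim_\alpha\lim_\beta W_{\alpha\beta}$. Clearly $K'\ge\Theta_*\wedge N$, while (5.5) gives $\mathbb EK'\le\mathbb E[\Theta_*\wedge N]$. So $K'=\Theta_*\wedge N$ a.s. As $N$ is arbitrary and the two variables play the same role, (i) follows.

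(ii) Let $\Psi=\Psi(\xi,\eta)\ge0$ vanish when $\xi=\Delta$. It is $\mathcal G_{0,0}$-measurable. Write $W^\infty_{\alpha\beta}$ for $W_{\alpha\beta}$ with $N=\infty$. Letting $N\to\infty$ in (5.5) gives $\mathbb E[\Psi\Theta_*]\ge\mathbb E[\Psi W^\infty_{\alpha\beta}]$. On the other hand $\liminf_{\alpha\to\infty}W^\infty_{\alpha\alpha}\ge\Theta_*$. By Fatou's lemma,

$$(5.6)\qquad \mathbb E[\Psi\Theta_*]=\sup_{\alpha,\beta}\mathbb E[\Psi W^\infty_{\alpha\beta}].$$

We show that this supremum is $\mathbf U(\Psi)$. For nonnegative functionals $w$ of $X$ and $\hat w$ of $\hat X$, put

$$|w|=\int_0^Sw\circ\theta_t\,dt,\qquad |\hat w|=\int_0^{\hat S}\hat w\circ\theta_t\,dt,\qquad [\hat w,w]=\int_G(\hat E^x\otimes E^x)[\Psi\hat ww]\,m(dx).$$

The Markov property, (5.1) and its dual give

$$(5.7)\qquad [\hat w,|w|]=\iint g(x,y)\,(\hat E^x\otimes E^y)[\Psi\hat ww]\,m(dx)\,m(dy)=[|\hat w|,w].$$

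Take

$$w_\beta=\beta b(X_0)e^{-\beta A},\qquad \hat w_\alpha=\alpha b(\hat X_0)e^{-\alpha\hat A},\qquad \hat u_t=t^{-1}1_{\{\hat T\le t\}}.$$

Then $|w_\beta|=1-e^{-\beta A}\uparrow1$ and $|\hat w_\alpha|\uparrow1$ as $\alpha,\beta\to\infty$. On $\{\hat T<\infty\}$ we have $|\hat u_t|=1\wedge(\hat T/t)\uparrow1$ as $t\downarrow 0$. By (5.2) in both variables, $\mathbb E[\Psi W^\infty_{\alpha\beta}]$ is the middle term of (5.7) for the pair $(\hat w_\alpha,w_\beta)$. Monotone convergence and (5.7) now yield

$$\sup_{\alpha,\beta}\,[|\hat w_\alpha|,w_\beta]=\sup_\beta\,[1,w_\beta]=\sup_{t,\beta}\,[|\hat u_t|,w_\beta]=\sup_{t,\beta}\,[\hat u_t,|w_\beta|]=\sup_t\,[\hat u_t,1]=\mathbf U(\Psi).$$

Thus $\mathbf U(\Psi)=\mathbb E[\Psi\Theta_*]$. Since $(\xi,\eta)$ has law $\hat\omega\otimes\omega$, this is (5.3). □

REMARK 5.1. The proof uses only the Markov property at fixed times, the duality of $R^0$ and $\hat R^0$, and the positivity of $S$ and $\hat S$. For symmetric $X$ it therefore applies as it stands with $\hat X$ a copy of $X$, with $\xi$ its hitting position, and with $F$ any nearly Borel finely closed set. This is the setting of [5].

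COROLLARY 5.1. *If both paths are continuous, then for $\hat\omega\otimes\omega$-a.e. $(\xi,\eta)\in F\times F$,*

$$\liminf_{G\times G\ni(x,y)\to(\xi,\eta)}\Theta(x,y)\ \le\ \bar\Theta(\xi,\eta)\ \le\ \limsup_{G\times G\ni(x,y)\to(\xi,\eta)}\Theta(x,y).$$

*In particular, wherever $\Theta$ extends continuously to the boundary, its extension is the density of $U$.*

PROOF. On $\{\xi,\eta\in F\}$ the paths converge to $\xi$ and $\eta$. So $\Theta_*$ satisfies these bounds, which depend only on $(\xi,\eta)$. □

The conditioning in the definition of $\bar\Theta$ is needed because a point of $F$ may be reached from several sides. For the hypersurface of [13], Example 2.1, it produces the sum of the interior and exterior kernels.

**6. Existence of Feller kernels.** We now show that no formula of the form (5.3) can hold for all closed sets unless (L) holds.

THEOREM 6.1. *Suppose that $P^m$-a.e. path is nonconstant on every nondegenerate subinterval of $[0,\zeta)$. The following are equivalent.*

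(a) *Hypothesis* (L) *holds.*

(b) *For every closed $F$ there is a finite measure $\mu$ on $F$ such that $H(x,\cdot)\ll\mu$ on $F$ for $m$-a.e. $x\in G$.*

(c) *For every closed $F$ there are $\sigma$-finite measures $\hat\mu,\mu$ on $F$ such that $U\ll\hat\mu\otimes\mu$ off the diagonal.*

PROOF. Let $\pi$ be a finite measure equivalent to $m|_G$.

(a)$\Rightarrow$(b). Take $\mu=\pi H$ on $F$. If $\mu(C)=0$, then $H1_C=0$ $m$-a.e. on $G$. For every $x\in G$ with $R_1(x,\cdot)\ll m$ we get $E^x[S;\eta\in C]=R^0H1_C(x)=0$, so $H(x,C)=0$.

(b)$\Rightarrow$(c). Take $\hat\mu=\pi\hat H$ on $F$, and let $\Sigma$ be $\hat\mu\otimes\mu$-null. For $m$-a.e. $x$, the section $\Sigma_\xi$ is $\mu$-null for $\hat H(x,\cdot)$-a.e. $\xi$, and is then $H(x,\cdot)$-null. By (2.1), $U(\Sigma)=0$.

(c)$\Rightarrow$(a). Fix $F$. Call an excursion *proper* if its endpoints $\xi$ and $\eta$ are distinct points of $F$.

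We may replace $\mu$ by a finite measure equivalent to the second marginal of $U$, because the part of $\mu$ singular to that marginal plays no role in (c). If $m(D)=0$, then $Z$ spends no time in $D$. By Lemma 2.2(i) and the strong Markov property, $R_1(\eta,D)=0$ $\mathbf n$-a.e. Hence

$$(6.1)\qquad m(D)=0\quad\Longrightarrow\quad R_1(\cdot,D)=0\quad\mu\text{-a.e.}$$

Consider the expected sum, under $P^x$, of a function $\Psi(\xi,\eta)\ge0$ over all excursions. For those with $X_s\in F$ it is given by (2.6), as an integral of $\int\Psi(\xi,\eta)N_1(\xi,d\eta)$ over $\xi$, where $N_1(\xi,\cdot)=P_*^\xi(\eta\in\cdot)$. The remaining excursions start with the jumps from $F$ to $G$. For them the Lévy system of $X$ [1], with kernel $N$, gives an expression of the same form with $N_2(\xi,\cdot)=\int_GN(\xi,dy)H(y,\cdot)$. The kernels $N_1$ and $N_2$ do not depend on $x$.

Both are countable sums of finite kernels. By the measurable Lebesgue decomposition there is a universally measurable set $\Sigma\subset F\times F$ such that, for every $\xi$, we have $\mu(\Sigma_\xi)=0$ and $N_1(\xi,\cdot),N_2(\xi,\cdot)\ll\mu$ on $F\setminus\Sigma_\xi$. By (c), $U$ does not charge $\Sigma$ off the diagonal. By (2.3), for all $x$ outside an $m$-null set, $P^x$-a.s. no proper excursion has $(\xi,\eta)\in\Sigma$. For such $x$ and for *every* $\mu$-null set $C$, it follows that $P^x$-a.s. no proper excursion ends in $C$.

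Let $m(D)=0$. By (6.1) we may take $C=F\cap\{R_1(\cdot,D)>0\}$. Every excursion ends at one of the stopping times $q+T\circ\theta_q$, with $q$ rational. The strong Markov property therefore shows that

$$(6.2)\qquad P^x\text{-a.s., }X\text{ spends no time in }D\text{ after the end of a proper excursion.}$$

The exceptional set of $x$ does not depend on $D$.

Now let $F$ run through the countably many sets $\overline O\cup\overline{O'}$, where $O,O'$ belong to a countable base and have disjoint closures. We claim that, for every $\varepsilon\in(0,\zeta)$, the path completes a proper excursion from one of these sets before time $\varepsilon$.

If the path is continuous on $(0,\varepsilon)$, choose $0<s<u<\varepsilon$ with $X_s\ne X_u$, and take $O\ni X_s$ and $O'\ni X_u$. The interval $[s,u]$ contains an excursion from $\overline O$ to $\overline{O'}$.

If the path jumps at $s\in(0,\varepsilon)$, choose $O\ni X_{s-}$ with $X_s\notin\overline O$. Choose $u\in(s,\varepsilon)$ such that $X_u\ne X_s$ and the path avoids $\overline O$ on $[s,u]$. Finally choose $O'\ni X_u$ whose closure misses $\overline O\cup\{X_s\}$. An excursion from $\overline O$ to $\overline{O'}$ then starts at $s$ and ends by time $u$.

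This proves the claim. By (6.2), for $m$-a.e. $x$ we have $R_1(x,D)=0$ for all $m$-null sets $D$. □

The assumption on the paths is used only for (c)$\Rightarrow$(a), and there it cannot be omitted. A compound Poisson process with absolutely continuous jumps satisfies (b) for Lebesgue measure $m$, but not (L).

**7. Application to time-changed processes and to two nonsymmetric diffusions.** We first state what Theorem 5.1 adds to the main theorems of [13] and [5].

THEOREM 7.1. *Let $X$ be associated with an irreducible regular symmetric Dirichlet form $\mathcal E$ with killing measure $\kappa$. Let $Y$ be its time change by a smooth measure whose quasi-support $F$ has positive capacity. Assume* (5.1) *and take $\hat\rho=\rho$. Then the jumping measure and the killing measure of $Y$ are*

$$\tfrac12\big(J+\bar\Theta\cdot\omega\otimes\omega\big)\ \text{ on }F\times F\text{ off the diagonal},\qquad \kappa+\omega(\{\Delta\})\,\bar\Theta(\cdot,\Delta)\,\omega\ \text{ on }F.$$

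*If $X$ is a conservative diffusion whose energy measures do not charge $F$, then every quasicontinuous $f$ in the extended Dirichlet space satisfies*

$$(7.1)\qquad \mathcal E(Hf,Hf)=\frac12\iint_{F\times F}(f(\xi)-f(\eta))^2\,\bar\Theta\,d\omega\,d\omega+\omega(\{\Delta\})\int_Ff^2\,\bar\Theta(\cdot,\Delta)\,d\omega .$$

PROOF. The killed process is transient by [5], Lemma 2.2. By [5], (1.6) and Section 2, the trace form $\mathcal E(Hf,Hf)$ has jumping measure $\frac12(J+U)$ and killing measure $\kappa+V$ on $F$. (Our $J$ is twice the Beurling–Deny measure.) Its strongly local part is the strongly local energy of $Hf$ carried by $F$. Apply Theorem 5.1 and Remark 5.1. □

Thus Doob's formula needs no volume doubling, heat kernel bound, uniformity or capacity density condition. When $\Theta$ has a continuous extension to the boundary, as it has in [17], Corollary 5.1 identifies $\bar\Theta$ with that extension.

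EXAMPLE 7.1 (Nonsymmetric elliptic operators). Let $X$ be generated by $\frac12\operatorname{div}(a\nabla)$ on $\mathbb R^d$, where the real matrix $a$ is bounded, measurable and uniformly elliptic, but not necessarily symmetric. Let $m$ be Lebesgue measure, $G$ any bounded domain, and $\rho=\hat\rho=\delta_o$. Then $\omega$ and $\hat\omega$ are the elliptic measures of $a$ and of its transpose. The sector condition gives (H), and $\hat H1=1$, $V=0$.

For $f\in C(\partial G)$ and $u=Hf$, the function $H(f^2)-u^2$ is the Green potential of $a\nabla u\cdot\nabla u$, as one sees by exhausting $G$ with relatively compact subdomains. Hence (3.5) and Theorems 4.1 and 5.1 give, in $[0,\infty]$,

$$\int_Ga\nabla u\cdot\nabla u\,dx=\iint_{\partial G\times\partial G}(f(\xi)-f(\eta))^2\,\bar\Theta(\xi,\eta)\,\hat\omega(d\xi)\,\omega(d\eta).$$

EXAMPLE 7.2 (Kolmogorov's diffusion). Let $X$ be generated by $v\,\partial_x+\frac12\partial_v^2$ on $\mathbb R^2$, with $m=dx\,dv$ and $F=\{x\le0\}$. Here (L) holds, (H) fails, $\hat H1=1$ and $V=0$. All excursions start at the irregular points $(0,v)$, $v>0$, and Rice's formula gives $\lambda(dv)=v\,dv$. By McKean [21], the process returns to $F$ at the point $(0,-w)$ with law

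$$H(v,dw)=\frac3{2\pi}\,\frac{v^{1/2}w^{3/2}}{v^3+w^3}\,dw,\qquad w>0 .$$

Let $f$ be bounded and continuous, put $u=Hf$, and write $f(w)$ for $f(0,-w)$. By Itô's formula, (3.5) and (3.8), the integral of $(\partial_vu)^2$ over $\{x>0\}$ is the $\lambda$-integral of the variance of $f$ under $H(v,\cdot)$. Writing the variance as a double integral and integrating in $v$, we obtain the explicit analogue of (1.1):

$$\iint_{x>0}(\partial_vu)^2\,dx\,dv=\frac9{8\pi^2}\int_0^\infty\!\!\int_0^\infty(f(w)-f(z))^2\,\frac{(wz)^{3/2}\log(w/z)}{w^3-z^3}\,dw\,dz .$$
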